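\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\newtheorem{cla}[teo]{Claim}
\newtheorem*{subclaim*}{Subclaim}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathbf C}
\newcommand{\one}{\mathbf 1}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\cat}{{}^\frown}
\newcommand{\forces}{\Vdash}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\FA}{\mathrm{FA}}

\begin{document}

\title[Semiproper forcing at higher cardinals]{Iteration of semiproper forcing at higher cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

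\begin{abstract}
We prove an iteration theorem for semiproper forcing at every uncountable regular cardinal $\lambda$, using towers of fewer than $\lambda$ countable models. We show that at $\omega_2$ the result is optimal.
\end{abstract}

\maketitle

\section*{Introduction}

A class of forcing notions is useful in consistency proofs to the extent that it can be iterated. Shelah \cite{Sh_P} showed how to iterate semiproper posets, using revised countable support, and his theorem lies behind the consistency of Martin's Maximum \cite{FMS}. Another limit construction was later found by Miyamoto \cite{Miyamoto}. Shelah also refined the notion by asking for one condition which is semigeneric for a whole tower of countable models. For each indecomposable countable $\alpha$, the resulting class of $\alpha$-semiproper posets is again iterable; see \cite{JZ} for a recent application. The cardinal which these theorems protect is $\omega_1$.

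Our point of departure is a theorem of Veli\v{c}kovi\'c \cite{V}, which builds on the side conditions of Neeman \cite{Neeman} and was developed further by Kasum and Veli\v{c}kovi\'c \cite{KV}. Given an inaccessible $\kappa$ and a bookkeeping function, it produces an iteration which forces with the semiproper posets presented at a club of stages, and whose limit is semiproper and has the $\kappa$-chain condition. Veli\v{c}kovi\'c expressed the hope that there might be a version for higher cardinals. The obvious candidates fail. For instance, Shelah \cite{Sh784} refuted the forcing axiom for $\aleph_2$ dense sets and posets preserving stationary subsets of $\omega_1$ and $\omega_2$. Further limitations, and positive results for special classes, can be found in \cite{ACKW}, \cite{Dz} and \cite{RS}.

We obtain a higher version by keeping the models countable and making the towers longer. For an infinite regular $\lambda$, we call a poset ${<}\lambda$-semiproper if it has semigeneric conditions for towers of length less than $\lambda$. For $\lambda=\omega$ these are exactly the semiproper posets. For every uncountable regular $\lambda$ we prove that the class can be iterated along any ordinal, that all quotients of the iteration belong to the class, and that an iteration of small posets of inaccessible length $\kappa$ has the $\kappa$-chain condition (Theorem \ref{final}). Thus the conclusion of \cite{V}, which is the case $\lambda=\omega$, holds at every infinite regular cardinal. The iteration preserves all cardinals up to $\lambda$.

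The countable case suggests that towers of one fixed length should suffice. In particular, one would expect that $\omega_1$ and $\omega_2$ can be preserved using towers of length $\omega_1$. Our second result refutes this in a strong form. There is an iteration of length $\omega$, whose iterands are $\sigma$-closed and $\alpha$-proper for \emph{every} $\alpha<\omega_2$, such that every limit collapses $\omega_1$ or $\omega_2$ (Theorem \ref{sharp}). These iterands have generic conditions for all towers of length less than $\omega_2$ whose length belongs to their first model. So the iteration theorem holds at $\omega_2$, and fails as soon as this one restriction is put on the towers. We know of no earlier counterexample whose iterands have generic conditions for uncountable towers. We do not determine the optimal length for $\lambda>\omega_2$.

Let us say what is taken from earlier work. Our iteration does not use virtual models. It uses pure extensions, in the manner of Magidor \cite{Magidor} and Gitik \cite{Gitik}. The closest precedent is Chapter XIV of \cite{Sh_P}, where Shelah iterates posets with a $\lambda$-complete pure order, using revised supports and finitely many impure steps, and relates such orders to games of length $\lambda$. The case of c.c.c.\ and closed iterands is also treated by Abraham and Shelah \cite{AS}. Theorem \ref{main-thm} is a result of the same kind, and we claim no novelty for the form of the iteration. We give a direct proof, for posets in which pure extensions only bound names, and with no assumption that the iterands collapse cardinals. The link with towers is a higher analogue of Ishiu's characterization of Axiom A \cite{Ishiu}. The counterexample borrows two ideas of Shelah, the descent argument from his proofs of club guessing \cite{Sh_C} and the bounding projections of pcf theory (see \cite{AM}).

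In \S 1 we introduce towers and characterize ${<}\lambda$-semiproperness by pure extensions. In \S 2 we prove the iteration theorem and derive a forcing axiom. In \S 3 we construct the counterexample. The proofs assume only the basic theory of iterated forcing, as found in \cite{Jech}.

\section{Towers of models}

Let $\lambda$ be an infinite regular cardinal. We let $K_\lambda$ consist of $\omega_1$ and all regular cardinals $\nu$ with $\omega_1\leq\nu\leq\lambda$. Our posets are preorders, and two posets are \emph{equivalent} if their Boolean completions are isomorphic. A \emph{structure for} a poset $\QQ$ is a structure $\A=(H(\theta),\in,<^*,\ldots)$ in a countable language such that $\theta$ is regular, $H(\theta)$ contains $\lambda$, $\omega_2$ and the power set of $\QQ$, the relation $<^*$ well orders $H(\theta)$, and $\QQ$ and $\lambda$ are named by constants.

\begin{defi}
A \emph{tower} in $\A$ is a sequence $(M_i:i<\alpha)$ of countable elementary submodels of $\A$ such that $(M_j:j<i)\in M_i$, for all $i<\alpha$.
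\end{defi}

Note that $i\in M_i$ and $M_0\subseteq M_i$. When $i$ is uncountable, $M_i$ contains only some of the earlier models. For countable $\alpha$, these are the successor models of the continuous towers used in \cite{Sh_P}.

\begin{defi}\label{semiproper-def}
A condition $q\in\QQ$ is \emph{semigeneric for $M$ up to $\lambda$} if $q\forces\tau<\sup(M\cap\nu)$ whenever $\nu\in K_\lambda\cap M$ and $\tau\in M$ is a name for an element of $\nu$.
\begin{enumerate}
\item $\QQ$ is \emph{${<}\lambda$-semiproper} if there is a structure $\A$ for $\QQ$ such that, for every tower $(M_i)$ in $\A$ of length less than $\lambda$, every $p\in\QQ\cap M_0$ has an extension which is semigeneric up to $\lambda$ for all the $M_i$.
\item $\QQ$ is \emph{$\alpha$-proper} if there is a structure $\A$ for $\QQ$ such that, for every tower $(M_i)$ in $\A$ of length $\alpha$, every $p\in\QQ\cap M_0$ has an extension which is $(M_i,\QQ)$-generic for all $i$.
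\end{enumerate}
\end{defi}

A generic condition is semigeneric up to any $\lambda$. For $\lambda\leq\omega_1$, semigenericity up to $\lambda$ is the usual notion. A poset is ${<}\omega$-semiproper iff it is semiproper: given a finite tower, we make the condition semigeneric for each model in turn, working inside the next one.

For the rest of this section and in \S 2 we assume that $\lambda$ is uncountable.

\begin{defi}\label{pure-def}
A \emph{$\lambda$-pure poset} is a poset $(\QQ,\leq)$ with a second preorder $\leq^*$, contained in $\leq$, and an element $\one$ such that $q\leq^*\one$ for all $q$, satisfying:
\begin{enumerate}
\item every $\leq^*$-decreasing sequence of length less than $\lambda$ has a $\leq^*$-lower bound;
\item if $q\in\QQ$, $\nu\in K_\lambda$ and $\tau$ is a name for an element of $\nu$, there are $r\leq^*q$ and $\beta<\nu$ such that $r\forces\tau<\beta$.
\end{enumerate}
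If $r\leq^*q$ we call $r$ a \emph{pure extension} of $q$.
\end{defi}

The requirement concerning $\one$ is harmless, since we can always add a new element on top of both orders. Examples are the c.c.c.\ posets, with $\leq^*$ equality, and the ${<}\lambda$-closed posets, with $\leq^*$ equal to $\leq$. Prikry forcing at a measurable cardinal above $\lambda$, with the direct extension order, is an example which is not proper.

\begin{lemma}\label{preserve}
A $\lambda$-pure poset preserves the regularity of every $\nu\in K_\lambda$, and preserves stationary subsets of $\nu$. In particular, it preserves all cardinals up to $\lambda$.
\end{lemma}

\begin{proof}
Fewer than $\nu$ names for elements of $\nu$ can be bounded one after another by pure extensions, so $\nu$ remains regular. Let $S\subseteq\nu$ be stationary and let $\dot C$ name a club in $\nu$. Below a given condition, build a $\leq^*$-decreasing sequence $(q_i:i<\nu)$ and ordinals $\beta_i<\nu$ such that $q_{i+1}\forces\min(\dot C\setminus i)<\beta_i$. If $\delta\in S$ is a limit ordinal closed under $i\mapsto\beta_i$, then $q_\delta\forces\delta\in\dot C$.
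\end{proof}

\begin{prop}\label{equiv}
A poset $\QQ$ is ${<}\lambda$-semiproper iff it is equivalent to a $\lambda$-pure poset. The latter can be taken of size at most $2^{|\QQ|+\lambda}$.
\end{prop}

\begin{proof}
Suppose $\A$ witnesses that $\QQ$ is ${<}\lambda$-semiproper. Consider pairs $(q,\sigma)$, where $q\in\QQ$ and $\sigma=((\nu_i,\tau_i):i<\alpha)$ for some $\alpha<\lambda$, with $\nu_i\in K_\lambda$ and $\tau_i$ a nice name for an element of $\nu_i$. Define $M_i$ recursively as the Skolem hull in $\A$ of $\{q,\nu_i,\tau_i,(M_j:j<i)\}$. These models form a tower, so
\[
b(q,\sigma)=q\wedge\bigwedge_{i<\alpha}[\![\,\tau_i<\sup(M_i\cap\nu_i)\,]\!]
\]
is a nonzero element of the completion of $\QQ$. Order the pairs by comparing the values of $b$. Then $b$ is a dense embedding. Let $(q',\sigma')\leq^*(q,\sigma)$ if $q'=q$ and $\sigma'$ end extends $\sigma$, and add $\one$ on top. We obtain lower bounds by taking unions, and we bound a name by appending it to $\sigma$.

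Conversely, suppose $\QQ$ is equivalent to a $\lambda$-pure poset $\mathbb R$, and identify their completions. Let $\A$ be a structure, with $\theta$ large, which names these objects. Let $(M_i:i<\alpha)$ be a tower in $\A$ with $\alpha<\lambda$, and let $p\in\QQ\cap M_0$. Choose $p_0\in\mathbb R\cap M_0$ below $p$. We define a $\leq^*$-decreasing sequence $(p_i:i\leq\alpha)$, always making the $<^*$-least choice.

Given $p_i\in M_i$, enumerate in type $\omega$ the pairs $(\nu,\tau)\in M_i$ as in Definition \ref{semiproper-def}, and bound these names one after another by pure extensions. By elementarity, each of these extensions lies in $M_i$, and so does the least bound which it forces. Let $p_{i+1}$ be a pure lower bound of the resulting $\omega$-sequence. At limit stages we also take pure lower bounds. For $i<\alpha$ the condition $p_i$ is definable from $p_0$ and $(M_j:j<i)$, so it belongs to $M_i$ and the construction can go on. Any condition of $\QQ$ below $p$ and $p_\alpha$ is as required.
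\end{proof}

\section{The iteration}

We define posets $\PP_\gamma$ by recursion on $\gamma$. Once $\PP_\xi$ is defined, we may choose any $\PP_\xi$-name $\dot\QQ_\xi$ for a $\lambda$-pure poset. We then fix a set $N_\xi$ of names forced to be in $\dot\QQ_\xi$, including a name $\one$ for the top element, such that every name forced to be in $\dot\QQ_\xi$ is forced to equal one of them. A \emph{$\gamma$-sequence} is an element of $\prod_{\xi<\gamma}N_\xi$. Conditions will have supports of size less than $\lambda$, but a support may depend on the generic filter.

\begin{defi}\label{cover-def}
Let $\eta\leq\gamma$, let $p$ be a $\gamma$-sequence, and let $\dot X$ be a $\PP_\eta$-name for a set of fewer than $\lambda$ many $\gamma$-sequences from $V$. We say that $\dot X$ \emph{covers $p$ above $\eta$} if, for every $\xi\in[\eta,\gamma)$,
\[
\forces_{\PP_\xi}\mbox{if $p(\xi)\neq\one$ then $r(\xi)\neq\one$ for some $r\in\dot X$.}
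\]
\end{defi}

\begin{defi}\label{main-def}
We let $\PP_0=\{\emptyset\}$, and we let $\PP_{\gamma+1}$ consist of the $(\gamma+1)$-sequences $p$ with $p\rest\gamma\in\PP_\gamma$. For limit $\gamma$, $\PP_\gamma$ is the least set $R$ which contains every $\gamma$-sequence $p$ such that:
\begin{enumerate}
\item $p\rest\xi\in\PP_\xi$, for all $\xi<\gamma$;
\item for some $\eta<\gamma$, $p$ is covered above $\eta$ by a name for a subset of $R$.
\end{enumerate}
We let $q\leq p$ if $q\rest\xi\forces q(\xi)\leq p(\xi)$ for all $\xi<\gamma$, and $q\rest\xi\forces q(\xi)\leq^*p(\xi)$ for all but finitely many $\xi$. These finitely many $\xi$ are the \emph{exceptions}. We let $q\leq^*p$ if $q\leq p$ with no exceptions.
\end{defi}

The set $R$ is built in stages, each condition being covered by a name for a set of conditions from earlier stages. We call the stage at which $p$ appears the \emph{rank} of $p$. Taking $\dot X$ to be empty, we see that any condition in $\PP_\eta$, padded with $\one$'s, belongs to $\PP_\gamma$.

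\begin{lemma}\label{cover}
Let $\eta\leq\gamma$ and let $p$ be a $\gamma$-sequence with $p\rest\eta\in\PP_\eta$. If $p$ is covered above $\eta$ by a name for a subset of $\PP_\gamma$, then $p\in\PP_\gamma$.
\end{lemma}

\begin{proof}
We use induction on $\gamma\geq\eta$. For $\xi\in[\eta,\gamma)$, the restrictions to $\xi$ of the covering conditions cover $p\rest\xi$. So $p\rest\xi\in\PP_\xi$, and Definition \ref{main-def} applies.
\end{proof}

In particular, $s\cat p\rest[\eta,\gamma)\in\PP_\gamma$ whenever $s\in\PP_\eta$ and $p\in\PP_\gamma$. If $s\leq p\rest\eta$, this condition extends $p$. Hence restriction is a projection and $\PP_\eta$ is a complete suborder of $\PP_\gamma$. This is what gives sense to Definition \ref{cover-def} at later stages.

We call $p\rest[\eta,\gamma)$ a \emph{tail}, and write $\PP_{\eta,\gamma}$ for the set of these tails. Let $G_\eta$ be generic for $\PP_\eta$. For tails $u$ and $v$, we say that $v\leq u$ \emph{with at most $n$ exceptions} if, for some $s\in G_\eta$, we have $s\cat v\leq s\cat u$ with at most $n$ exceptions. This defines $\leq$ and $\leq^*$ on $\PP_{\eta,\gamma}$ in $V[G_\eta]$. By the usual argument, $\PP_\gamma$ is equivalent to $\PP_\eta*\PP_{\eta,\gamma}$. We identify $\PP_{\xi,\xi+1}$ with $\QQ_\xi$.

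We shall use two observations. First, by a density argument, $s$ forces $v\leq^*u$ iff $s\cat v\leq^*s\cat u$. Second, suppose $v\leq u$ in $V[G_\zeta]$, and $G_\xi$ extends $G_\zeta$ and contains $v\rest\xi$. Then $v\rest[\xi,\gamma)\leq u\rest[\xi,\gamma)$ in $V[G_\xi]$, and the exceptions below $\xi$ no longer count.

\begin{lemma}\label{mixing}
Suppose $\PP_\eta$ forces that $(\dot u_i)$ is a $\leq^*$-decreasing sequence in $\PP_{\eta,\gamma}$ of length less than $\lambda$. Then there is a tail $u$ which is forced to be a pure extension of every $\dot u_i$. Moreover, $u(\xi)$ is forced to be $\one$ whenever all the $\dot u_i(\xi)$ are $\one$.
\end{lemma}

\begin{proof}
Let $u(\xi)$ name a pure lower bound of the sequence $(\dot u_i(\xi))$, if this sequence is $\leq^*$-decreasing and not constantly $\one$, and let it name $\one$ otherwise. The name for the set of the $\dot u_i$ covers $u$, so $u$ is a tail by Lemma \ref{cover}.

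We show by induction on $\xi$ that $\PP_\eta$ forces $u\rest\xi\leq^*\dot u_i\rest\xi$, for all $i$. For limit $\xi$, apply the first observation to conditions which decide $\dot u_i$. Suppose the statement holds for $\xi$. A generic filter $G_\xi$ containing $u\rest\xi$ then contains every $u_i\rest\xi$. Hence $(u_i(\xi))$ is $\leq^*$-decreasing in $V[G_\xi]$, and $u(\xi)$ is a pure lower bound of it.
\end{proof}

For a sequence of length one, the lemma says that a name for a tail can be replaced by an actual tail. We now come to the main technical result of this section.

\begin{teo}\label{main-thm}
For all $\eta\leq\gamma$, $\PP_\eta$ forces that $\PP_{\eta,\gamma}$ is $\lambda$-pure.
\end{teo}

\begin{proof}
Clause (1) of Definition \ref{pure-def} follows from Lemma \ref{mixing}. We prove clause (2) by induction on $\gamma$, and we may assume $\eta<\gamma$. By the inductive hypothesis and Lemma \ref{preserve}, $K_\lambda$ is the same in $V[G_\xi]$ as in $V$, for all $\xi<\gamma$. Fix $\nu\in K_\lambda$ and a $\PP_\gamma$-name $\tau$ for an element of $\nu$.

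\medskip
\noindent{\bf Case 1.} Suppose $\gamma=\xi+1$ and let $u\in\PP_{\eta,\gamma}$. Choose $\PP_\xi$-names $\dot q$ and $\dot\beta$ such that, in $V[G_\xi]$, we have $\dot q\leq^*u(\xi)$, $\dot\beta<\nu$ and $\dot q\forces\tau<\dot\beta$. In $V[G_\eta]$, the inductive hypothesis gives $w\leq^*u\rest\xi$ and $\beta<\nu$ with $w\forces\dot\beta<\beta$. Then $w\cat\dot q$ forces $\tau<\beta$.

\medskip
\noindent{\bf Case 2.} Suppose $\gamma$ is a limit ordinal. Let $\zeta<\gamma$ and work in $V[G_\zeta]$. We say that $u\in\PP_{\zeta,\gamma}$ is \emph{$n$-good with bound} $\beta<\nu$ if no $v\leq u$ with at most $n$ exceptions forces $\tau\geq\beta$. By convention, every tail is $(-1)$-good with any bound. A pure extension of an $n$-good tail is $n$-good with the same bound.

\begin{cla}\label{good}
For all $n<\omega$, $p\in\PP_\gamma$ and $\zeta<\gamma$, $\PP_\zeta$ forces that $p\rest[\zeta,\gamma)$ has an $n$-good pure extension.
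\end{cla}

\begin{proof}
Assume the statement for $n-1$ and fix $p$. For $\xi<\gamma$, let $S_\xi$ be the assertion, about $V[G_\xi]$, that $p\rest[\xi,\gamma)$ has an $n$-good pure extension. By Lemma \ref{mixing}, we can choose a tail $u_\xi$ and a $\PP_\xi$-name $\dot\beta_\xi$ for an element of $\nu$ such that $\PP_\xi$ forces:
\begin{itemize}
\item $u_\xi\leq^*p\rest[\xi,\gamma)$, and $u_\xi$ is $(n-1)$-good with bound $\dot\beta_\xi$;
\item if $S_\xi$ holds, then $u_\xi$ is $n$-good with bound $\dot\beta_\xi$.
\end{itemize}

\begin{subclaim*}
Let $\zeta<\xi<\gamma$. Suppose that, in $V[G_\zeta]$, there is $w\leq^*p\rest[\zeta,\xi)$ such that no pure extension of $w$ forces $\neg S_\xi$. Then $S_\zeta$ holds.
\end{subclaim*}

\begin{proof}
By the inductive hypothesis for $\xi$, there are $w'\leq^*w$ and $\beta<\nu$ such that $w'\forces\dot\beta_\xi<\beta$. We show that $w'\cat u_\xi$, which is a pure extension of $p\rest[\zeta,\gamma)$, is $n$-good with bound $\beta$.

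Let $v\leq w'\cat u_\xi$ with at most $n$ exceptions. If some exception lies below $\xi$, then at most $n-1$ of them lie in $[\xi,\gamma)$, and we take any generic $G_\xi$ extending $G_\zeta$ and containing $v\rest\xi$. Otherwise $v\rest\xi\leq^*w$, and we take such a $G_\xi$ for which $S_\xi$ holds. In both cases, in $V[G_\xi]$, the tail $v\rest[\xi,\gamma)$ does not force $\tau\geq\dot\beta_\xi$, and $\dot\beta_\xi<\beta$. So $v$ does not force $\tau\geq\beta$.
\end{proof}

Suppose $S_\xi$ fails in $V[G_\xi]$. By the subclaim, applied to $\xi<\xi+1$, some pure extension of $p(\xi)$ forces $\neg S_{\xi+1}$. If $p(\xi)=\one$, then $\one$ itself does so. Indeed, a condition forcing $S_{\xi+1}$ would be a pure extension of $\one$, and could serve as $w$ in the subclaim. We can therefore choose names $t(\xi)$, for $\xi<\gamma$, such that $\PP_\xi$ forces:
\begin{itemize}
\item $t(\xi)\leq^*p(\xi)$, and $t(\xi)=\one$ if $p(\xi)=\one$;
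\item if $S_\xi$ fails, then $t(\xi)\forces\neg S_{\xi+1}$.
\end{itemize}
Since $\{p\}$ covers $t$, we have $t\in\PP_\gamma$.

Assume towards a contradiction that some $s\in\PP_\zeta$ forces $\neg S_\zeta$. We show by induction on $\xi\in[\zeta,\gamma)$ that $s\cat t\rest[\zeta,\xi)$ forces $\neg S_\xi$. The successor step holds by the choice of $t$. Let $\xi$ be a limit, and suppose that $q\leq s\cat t\rest[\zeta,\xi)$ forces $S_\xi$. Choose $\zeta'\in[\zeta,\xi)$ above the exceptions and a generic $G_{\zeta'}$ containing $q\rest\zeta'$. Then $S_{\zeta'}$ fails. But $q\rest[\zeta',\xi)$ is a pure extension of $p\rest[\zeta',\xi)$ which forces $S_\xi$, contrary to the subclaim.

Finally, let $q\leq s\cat t\rest[\zeta,\gamma)$ decide $\tau$. Again choose $\zeta'\in[\zeta,\gamma)$ above the exceptions and $G_{\zeta'}$ containing $q\rest\zeta'$. Then $S_{\zeta'}$ fails. But $q\rest[\zeta',\gamma)$ is a pure extension of $p\rest[\zeta',\gamma)$ which decides $\tau$, and so is $n$-good. This contradiction proves Claim \ref{good}.
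\end{proof}

Now work in $V[G_\eta]$. Starting from a given tail, build a $\leq^*$-decreasing sequence $(v_n:n<\omega)$ such that $v_n$ is $n$-good with some bound $\beta_n$. Let $v$ be a pure lower bound and let $\beta=\sup_n\beta_n<\nu$. Every extension of $v$ has only finitely many exceptions, so none of them forces $\tau\geq\beta$. Thus $v\forces\tau<\beta$. This completes the proof of Theorem \ref{main-thm}.
\end{proof}

We turn to the chain condition. Call a condition in $\PP_\gamma$ \emph{bounded} if it is constantly $\one$ from some $\eta<\gamma$ on.

\begin{lemma}\label{bounded}
If $\cof(\gamma)=\lambda$, the bounded conditions are dense in $\PP_\gamma$.
\end{lemma}

\begin{proof}
In the extension by $\PP_\gamma$, let $\supp(p)$ be the set of $\xi$ such that $p(\xi)$ is not interpreted as $\one$. This set has size less than $\lambda$. This is seen, for arbitrary $\gamma$, by induction on $\gamma$ and on the rank of $p$, since $\lambda$ remains regular.

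If $\cof(\gamma)=\lambda$, then $\supp(p)$ is therefore forced to be bounded in $\gamma$. Using Theorem \ref{main-thm} with $\nu=\lambda$, we build below a given condition a $\leq^*$-decreasing sequence $(p_n)$ and ordinals $\eta_n<\gamma$ such that $p_{n+1}\forces\supp(p_n)\subseteq\eta_n$. Let $q$ be the lower bound given by Lemma \ref{mixing}, and let $\eta=\sup_n\eta_n<\gamma$. Then $q\forces\supp(q)\subseteq\eta$, so $q\rest\xi\forces q(\xi)=\one$ for all $\xi\geq\eta$. By induction on the coordinates, it follows that $q\rest\eta$, padded with $\one$'s, extends $q$.
\end{proof}

Combining these facts, we obtain the iteration theorem.

\begin{teo}\label{final}
Let $\lambda$ be an uncountable regular cardinal. Suppose that at each stage $\xi$ we are given a $\PP_\xi$-name for a ${<}\lambda$-semiproper poset, and let $\dot\QQ_\xi$ name an equivalent $\lambda$-pure poset.
\begin{enumerate}
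\item For all $\eta\leq\gamma$, the quotient of $\PP_\gamma$ by $\PP_\eta$ is forced to be ${<}\lambda$-semiproper. In particular, $\PP_\gamma$ is ${<}\lambda$-semiproper.
\item Let $\kappa>\lambda$ be inaccessible, and suppose that for $\xi<\kappa$ the given posets are forced to have size less than $\kappa$. Then the $\dot\QQ_\xi$ and $N_\xi$ can be chosen so that $\PP_\kappa$ has the $\kappa$-chain condition.
\end{enumerate}
\end{teo}

\begin{proof}
Part (1) follows from Theorem \ref{main-thm} and Proposition \ref{equiv}. For (2), the size estimate in Proposition \ref{equiv} lets us keep $|N_\xi|<\kappa$ and $|\PP_\xi|<\kappa$, for all $\xi<\kappa$. A covering name then has fewer than $\kappa$ possible members. So, by induction on rank, for each $p\in\PP_\kappa$ the name $p(\xi)$ is forced to be $\one$ for all sufficiently large $\xi<\kappa$.

Suppose we are given conditions $p_\gamma\in\PP_\kappa$, for $\gamma<\kappa$ of cofinality $\lambda$. By Lemma \ref{bounded}, we may extend them so that each $p_\gamma\rest\gamma$ is bounded. By Fodor's lemma, there are $\eta<\kappa$ and a stationary set of $\gamma$ on which $p_\gamma\rest\eta$ is constant and $p_\gamma$ is $\one$ on $[\eta,\gamma)$. Take $\gamma<\delta$ in this set such that $p_\gamma(\xi)$ is forced to be $\one$ for all $\xi\geq\delta$. Then $p_\gamma\rest\delta\cat p_\delta\rest[\delta,\kappa)$ extends both $p_\gamma$ and $p_\delta$.
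\end{proof}

For a class $\Gamma$ of posets, $\FA_\lambda(\Gamma)$ says that any $\lambda$ dense subsets of a poset in $\Gamma$ are met by a single filter.

\begin{coro}\label{axiom}
If $\kappa>\lambda$ is supercompact, there is a ${<}\lambda$-semiproper, $\kappa$-c.c.\ poset which forces $2^{\aleph_0}=\kappa=\lambda^+$ and $\FA_\lambda$ for all ${<}\lambda$-semiproper posets.
\end{coro}

\begin{proof}
Let $U$ be a Laver function for $\kappa$. At a limit stage $\xi$, use $U(\xi)$ if it is a $\PP_\xi$-name for a ${<}\lambda$-semiproper poset. At all other stages, collapse $|\xi|+\lambda$ to $\lambda$ by the usual ${<}\lambda$-closed poset. If $G$ is generic for $\PP_\kappa$, then $\kappa=\lambda^+$ and $2^{\aleph_0}\leq\kappa$ in $V[G]$.

Let $\QQ\in V[G]$ be ${<}\lambda$-semiproper, and let $D_i$, for $i<\lambda$, be dense in $\QQ$. Choose $j:V\to M$ with critical point $\kappa$ such that $j(U)(\kappa)$ names $\QQ$. We take $M$ sufficiently closed that $M[G]$ contains a witnessing structure for $\QQ$ together with its towers, and that $M$ contains the restriction of $j$ to a set of names for the elements of $\QQ$. Then $j(\PP_\kappa)$ begins with $\PP_\kappa$, followed by a poset equivalent to $\QQ$. Since conditions in $\PP_\kappa$ are eventually forced to be $\one$, in a further extension $j$ lifts to $j:V[G]\to M[H]$, where $M[H]$ contains a $V[G]$-generic filter $g\subseteq\QQ$. The set $j[g]$ belongs to $M[H]$ and generates a filter meeting every $j(D_i)$. As $j(\lambda)=\lambda$, elementarity gives the required filter in $V[G]$. Finally, the axiom includes Martin's axiom for $\lambda$ dense sets, so $2^{\aleph_0}>\lambda$.
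\end{proof}

\section{The counterexample}

We now show that Theorem \ref{final} is optimal for $\lambda=\omega_2$. Each iterand will add a tree order on a club in $\omega_2$. In any limit preserving $\omega_1$ and $\omega_2$, there will be $\aleph_2$ many ordinals any two of which are comparable in almost all of these trees. This will contradict a bound on the heights of the trees.

\begin{defi}
A \emph{coherent system} $\CC$ consists of a club $E\subseteq\omega_2$ of limit ordinals and sets $C_\beta$, for $\beta\in E$, such that:
\begin{enumerate}
\item $C_\beta$ is a closed subset of $\beta$, unbounded if $\cof(\beta)=\omega_1$;
\item if $\gamma<\beta$ is a limit point of $C_\beta$, then $\gamma\in E$ and $C_\gamma=C_\beta\cap\gamma$.
\end{enumerate}
We write $C'_\beta$ for the set of limit points of $C_\beta$ below $\beta$.
\end{defi}

The \emph{trivial} system has $E$ the set of all nonzero limit ordinals and $C_\beta=\beta$. By a \emph{tree order} on a set of ordinals we mean a strict partial order $\prec$, contained in $<$, in which the predecessors of each point are linearly ordered. The \emph{height} of $\beta$ is the order type of its set of predecessors. The \emph{root} of $\beta$ is the least $\varepsilon$ with $\varepsilon\preceq\beta$.

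\begin{defi}\label{Q-def}
Let $\CC$ be a coherent system and let $F$ assign a finite subset of $\omega_2$ to each pair of ordinals below $\omega_2$. A condition in $\QQ(\CC,F)$ is a triple $(e,\prec,(D_\beta:\beta\in e))$ such that:
\begin{enumerate}
\item $e$ is a nonempty closed bounded subset of $E$;
\item $\prec$ is a tree order on $e$ in which the height of each point is less than its root;
\item $D_\beta\subseteq C'_\beta\cap e$ is closed in $\beta$, has order type at most $\omega_1$, and is unbounded in $\beta$ if $\cof(\beta)=\omega_1$; if $\gamma<\beta$ is a limit point of $D_\beta$, then $D_\gamma=D_\beta\cap\gamma$;
\item if $\delta\in e$ has cofinality $\omega_1$ and $\gamma<\gamma'$ are consecutive elements of $D_\delta$, then $\varepsilon\prec\delta$ for all $\varepsilon\in F(\gamma,\gamma')\cap e$ with $\gamma<\varepsilon<\gamma'$.
\end{enumerate}
The order is end extension.
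\end{defi}

Any $\beta\in E$ of cofinality $\omega$ above $\max(e)$ can be added to a condition \emph{as a root}, that is, with no predecessors and with $D_\beta=\emptyset$. The same applies to the supremum of a strictly decreasing $\omega$-sequence of conditions, so $\QQ(\CC,F)$ is $\sigma$-closed. To build generic conditions for long towers we need a simple fact about ordinals below $\omega_2$.

\begin{lemma}\label{index}
Let $\alpha<\omega_2$. One can choose a club $I_i\subseteq i$ of order type $\omega_1$, for each $i\leq\alpha$ of cofinality $\omega_1$, so that:
\begin{enumerate}
\item no ordinal of countable cofinality is a limit point of two of the $I_i$;
\item for each $j$, the set $J(j)=\{i:\min(I_i)\leq j<i\}$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
We show by induction on $b<\omega_2$ that, for each $a\leq b$, there is such a family for $i\in(a,b]$, with $I_i\subseteq[a,i)$. Successor steps are trivial. If $b>a$ is a limit, take a club $C\subseteq[a,b)$ of order type $\cof(b)$ with least element $a$. Combine the families for the intervals $(c,c']$, where $c<c'$ are consecutive in $C$. If $\cof(b)=\omega_1$, let also $I_b=C$. The limit points of $C$ below $b$ have countable cofinality, so every relevant $i$ has been treated. The limit points of countable cofinality coming from $(c,c']$ lie strictly between $c$ and $c'$, which gives (1). Each $j$ lies in at most one interval $[c,c')$, which gives (2).
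\end{proof}

\begin{prop}\label{proper}
Let $\A$ be a structure for $\QQ=\QQ(\CC,F)$, with $\theta$ large, which names $\CC$ and $F$. Let $(M_j:j<\alpha)$ be a tower in $\A$ such that $\alpha<\omega_2$ and $\alpha\in M_0$, and let $p\in\QQ\cap M_0$. Then there is $q\leq p$ which, for every $j<\alpha$ and every dense $D\in M_j$, extends a member of $D\cap M_j$.
\end{prop}

\begin{proof}
Fix in $M_0$ a family as in Lemma \ref{index}. If $j<i$ is a limit point of $I_i$, put $I_j=I_i\cap j$. For the remaining $j\leq\alpha$ not of cofinality $\omega_1$, put $I_j=\emptyset$. The sets $J(j)$ keep their meaning, so their elements have cofinality $\omega_1$.

Choose $\sigma_0\in E\cap M_0$ of cofinality $\omega$, above $\alpha$ and above all the points of $p$. Let $p_0$ be obtained from $p$ by adding $\sigma_0$ as a root. Let $\sigma_{j+1}=\sup(M_j\cap\omega_2)$, and let $\sigma_j=\sup_{k<j}\sigma_k$ for limit $j\leq\alpha$. Then $(\sigma_k:k\leq j)\in M_j$ for $j<\alpha$, so the $\sigma_j$ form a continuous increasing sequence in $E$. For $j\leq\alpha$ put
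\[
D_{\sigma_j}=\{\sigma_k:k\in I_j\}\cap C'_{\sigma_j}.
\]
This set is closed in $\sigma_j$, and is unbounded if $\cof(j)=\omega_1$. If $\sigma_k$ is one of its limit points below $\sigma_j$, then $I_k=I_j\cap k$ and $C_{\sigma_k}=C_{\sigma_j}\cap\sigma_k$. Hence $D_{\sigma_k}=D_{\sigma_j}\cap\sigma_k$.

The points $\sigma_j$ will form a $\prec$-chain. To satisfy clause (4) of Definition \ref{Q-def}, we must keep the other relevant values of $F$ out of our condition. We therefore prepare many disjoint ways of passing through each model.

Fix $j<\alpha$. Consider the countably many pairs $(r,s)$, where $s:J(j)\to\omega$ and $r\in\QQ\cap M_j$ has largest point $\sigma_j$, with height $j$ and root $\sigma_0$. We can assign to each such pair a condition $\ext_j(r,s)\leq r$ so that:
\begin{itemize}
\item[(a)] $\ext_j(r,s)$ extends a member of $D\cap M_j$, for every dense $D\in M_j$;
\item[(b)] its largest point is $\sigma_{j+1}$, which is an immediate $\prec$-successor of $\sigma_j$, and $D_{\sigma_{j+1}}=\emptyset$;
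\item[(c)] the conditions assigned to different pairs have no common point in the interval $(\sigma_j,\sigma_{j+1})$.
\end{itemize}
To do this, list all triples $(r,s,D)$ in type $\omega$. When $(r,s,D)$ comes up, take the current approximation to $\ext_j(r,s)$, add a root from $M_j$ above all the ordinals used so far, and extend inside $M_j$ to a member of $D$. At the end, take unions and put $\sigma_{j+1}$ on top as in (b). Its height is $j+1\leq\alpha<\sigma_0$, as required. We let $\ext_j$ be the $<^*$-least assignment satisfying (a)--(c). Then $(\ext_k:k<j)\in M_j$, for all $j<\alpha$. If $\varepsilon\in(\sigma_j,\sigma_{j+1})$ is a point of $\ext_j(r,s)$, we call $s$ the \emph{colour} of $\varepsilon$. By (c), an ordinal has at most one colour.

We next choose the colours which we shall use. Let $i\leq\alpha$ have cofinality $\omega_1$, and let $(i(\iota):\iota<\omega_1)$ enumerate $I_i$ in increasing order. Let $X_i$ be the union of the sets $F(\gamma,\gamma')\cap(\gamma,\gamma')$, for consecutive $\gamma<\gamma'$ in $D_{\sigma_i}$. The interval $(\sigma_{i(\iota)},\sigma_{i(\iota+1)})$ contains no point of $D_{\sigma_i}$, so it meets $X_i$ in a finite set. Let $m_i(\iota)$ be the least integer $m$ such that no member of this finite set has a colour $s$ with $s(i)=m$. For $j<\alpha$, define $s_j:J(j)\to\omega$ by
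\[
s_j(i)=m_i(\iota),\quad\mbox{where } i(\iota)\leq j<i(\iota+1).
\]
The $s_j$ depend on later models of the tower. Nevertheless we have the following.

\begin{cla}\label{approach}
$(s_k:k\leq j)\in M_j$, for every $j<\alpha$.
\end{cla}

\begin{proof}
The functions $m_i$, for $i\leq j$, are uniformly definable from $(M_k:k<j)$ and parameters in $M_0$. If $k\leq j<i$ and $i\in J(k)$, then $i$ belongs to the finite set $J(j)\subseteq M_j$. So it suffices to fix $i\in J(j)$, take $\iota$ with $i(\iota)\leq j<i(\iota+1)$, and show that $m_i\rest(\iota+1)\in M_j$. Note that $\iota$ is a countable ordinal in $M_j$, so $\iota+1\subseteq M_j$.

Let $\iota'\leq\iota$ be largest such that $\sigma_{i(\iota')}$ is a limit point of $D_{\sigma_i}$, and let $\iota'=0$ if there is no such ordinal. If $\iota'>0$, then $D_{\sigma_i}\cap\sigma_{i(\iota')}=D_{\sigma_{i(\iota')}}$. So $m_i\rest\iota'$ is definable from $\iota'$, $i$, $(M_k:k<j)$ and parameters in $M_0$, and hence belongs to $M_j$. The set $D_{\sigma_i}$ has only finitely many points between $\sigma_{i(\iota')}$ and $\sigma_{i(\iota+1)}$, and therefore so does $X_i$. Thus $m_i$ vanishes at all but finitely many points of $[\iota',\iota]$. The claim follows.
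\end{proof}

Now define $p_j$, for $j\leq\alpha$, by recursion. Let $p_{j+1}=\ext_j(p_j,s_j)$. For limit $j$, take the union of the earlier conditions and add $\sigma_j$, with predecessors $\{\sigma_k:k<j\}$ and with the set $D_{\sigma_j}$ defined above. By Claim \ref{approach} we have $p_j\in M_j$ for $j<\alpha$, so $\ext_j(p_j,s_j)$ is defined, provided that $p_j$ is a condition.

The only thing left to check is clause (4) at $\sigma_i$, where $\cof(i)=\omega_1$. Suppose $\varepsilon\in X_i$ is a point of $p_i$. If $\varepsilon=\sigma_k$ for some $k$, then $\varepsilon\prec\sigma_i$. Otherwise $\sigma_k<\varepsilon<\sigma_{k+1}$ for some $k$ and $\iota$ with $i(\iota)\leq k<i(\iota+1)$. Then $\varepsilon$ is a point of $\ext_k(p_k,s_k)$, so it has colour $s_k$. But $s_k(i)=m_i(\iota)$, contrary to the choice of $m_i(\iota)$. Hence $q=p_\alpha$ is a condition, and by (a) it is as required.
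\end{proof}

Adding a constant for $\alpha$ to the structure, we see that $\QQ(\CC,F)$ is $\alpha$-proper for every $\alpha<\omega_2$. It also adds no new $\omega_1$-sequences of ordinals: if $\alpha=\omega_1$ and $\dot f\in M_0$ names such a sequence, then $q$ decides every $\dot f(j)$, since $j\in M_j$. So $\omega_1$ and $\omega_2$ are preserved.

Let us say that a triple is a \emph{solution} for $(\CC,F)$ if it satisfies Definition \ref{Q-def}, except that $e$ is a club in $\omega_2$. The union of a filter containing conditions with arbitrarily large points is a solution. Note that the club and the sets $D_\beta$ of a solution form a new coherent system.

We now specify the functions $F$. Fix once and for all an increasing cofinal sequence $(b_m(\beta):m<\omega)$ in each $\beta<\omega_2$ of cofinality $\omega$. Suppose we have coherent systems $\CC^m=(E_m,(C^m_\beta:\beta\in E_m))$, for $m\leq n$. Define partial functions
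\[
a_m(\beta)=\max(E_m\cap(\beta+1)),\qquad c_m(\beta)=\min(C^m_\beta).
\]
Let $\mathcal F_n$ be the finite set of compositions of at most $n$ of the functions $a_m,b_m,c_m$, for $m\leq n$. Omitting undefined terms, let
\[
F_n(\gamma,\gamma')=\{f(\min(C^m_{\gamma'}\setminus(\gamma+1))):f\in\mathcal F_n,\ m\leq n\}.
\]

\begin{prop}\label{nogo}
There is no sequence $(\CC^n,\prec_n:n<\omega)$ such that $\CC^0$ is the trivial system and, for each $n$, the triple $(E_{n+1},\prec_n,(C^{n+1}_\beta:\beta\in E_{n+1}))$ is a solution for $(\CC^n,F_n)$.
\end{prop}

\begin{proof}
Suppose there is one. Let $Y$ be the set of points of cofinality $\omega_1$ in the club $\bigcap_nE_n$. For $\delta\in Y$ and $n\geq1$, the set $C^n_\delta$ has order type $\omega_1$, and $C^{n+1}_\delta$ consists of limit points of it. So, for $n\geq2$, the elements of $C^n_\delta$ have cofinality $\omega$.

\begin{cla}\label{descent}
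Suppose $\varepsilon<\delta$ are in $Y$ and $\min(C^n_\delta)<\varepsilon$ for all $n$. Then $\varepsilon\prec_n\delta$ for all sufficiently large $n$.
\end{cla}

\begin{proof}
We use induction on $\delta$. For $n\geq2$, the set $C^n_\delta\cap\varepsilon$ is countable, so it is bounded in $\varepsilon$ and has a largest element. These largest elements are nonincreasing in $n$. Hence they have a constant value $\gamma$ from some $k\geq2$ on. For $n\geq k$, let $\gamma_n$ be the next element of $C^n_\delta$ after $\gamma$. Then $\gamma<\varepsilon<\gamma_k\leq\gamma_n$. Since $\gamma_{n+1}$ is a limit point of $C^k_\delta$, coherence gives
\[
\gamma_k=\min(C^k_{\gamma_{n+1}}\setminus(\gamma+1)),\quad\mbox{for all } n\geq k.
\]

Close $\{\gamma_k\}$ under all the functions $a_m,b_m,c_m$, and let $\beta$ be the least member of the closure which is at least $\varepsilon$. Since $\varepsilon\leq a_m(\beta)\leq\beta$, we have $\beta\in E_m$ for all $m$. If $\beta>\varepsilon$, then $\beta$ cannot have cofinality $\omega$, as some $b_m(\beta)$ would lie in $[\varepsilon,\beta)$. So in any case $\beta\in Y$, and hence $\beta<\gamma_k$. Moreover, $\min(C^m_\beta)=c_m(\beta)<\varepsilon$ for all $m$, by the minimality of $\beta$.

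By the displayed formula, $\beta\in F_n(\gamma,\gamma_{n+1})$ for all large $n$. Since $\gamma$ and $\gamma_{n+1}$ are consecutive in $C^{n+1}_\delta$, clause (4) gives $\beta\prec_n\delta$ for all large $n$. If $\beta=\varepsilon$ we are done. Otherwise the inductive hypothesis gives $\varepsilon\prec_n\beta$ for all large $n$, and we conclude by transitivity.
\end{proof}

The function $\delta\mapsto\sup_n\min(C^n_\delta)$ is regressive on $Y$. Let $X\subseteq Y$ be a stationary set on which it is constant. The constant value lies below every element of $X$. So, by Claim \ref{descent}, any $\varepsilon<\delta$ in $X$ satisfy $\varepsilon\prec_n\delta$ for all large $n$.

Let $h_\delta(n)$ be the height of $\delta$ in $\prec_n$, and let $\rho=\min(X)$. For $\delta\in X$ and large $n$, the points $\delta$ and $\rho$ have the same root in $\prec_n$, so $h_\delta(n)<\rho$. If $\varepsilon<\delta$ are in $X$, then $h_\varepsilon(n)<h_\delta(n)$ for all large $n$. Given a countable $S\subseteq\rho+1$ with $\rho\in S$, let $h^S_\delta(n)$ be the least element of $S$ strictly above $h_\delta(n)$. This is defined for all large $n$.

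\begin{cla}\label{projection}
For every such $S$ there is $\delta\in X$ such that, for every $\varepsilon\in X$, we have $h_\varepsilon(n)<h^S_\delta(n)$ for all large $n$.
\end{cla}

\begin{proof}
Otherwise each $\delta\in X$ has a counterexample $\varepsilon$, necessarily larger than $\delta$. So we can build an increasing sequence $(\delta_\iota:\iota<\omega_1)$ in $X$ such that, for each $\iota$, $h^S_{\delta_\iota}(n)\leq h_{\delta_{\iota+1}}(n)$ for infinitely many $n$. Take $\delta^*\in X$ above this sequence. For each $\iota$, choose an $n$ satisfying this inequality and so large that $\delta_\iota$ and $\delta_{\iota+1}$ are $\prec_n$-predecessors of $\delta^*$.

Since $S$ is countable, there are $\iota<\iota'$ which give the same $n$ and the same value $x=h^S_{\delta_\iota}(n)=h^S_{\delta_{\iota'}}(n)$. The predecessors of $\delta^*$ are linearly ordered, so $\delta_{\iota+1}\preceq_n\delta_{\iota'}$. Therefore
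\[
x\leq h_{\delta_{\iota+1}}(n)\leq h_{\delta_{\iota'}}(n)<x,
\]
a contradiction.
\end{proof}

Write $\rho+1$ as an increasing union of countable sets $S_\xi$, for $\xi<\omega_1$, each containing $\rho$. Let $\delta_\xi$ be given by Claim \ref{projection} for $S_\xi$, and take $\varepsilon\in X$ above all the $\delta_\xi$. Choose $\xi$ such that $h_\varepsilon(n)\in S_\xi$ for all large $n$. Since $h_{\delta_\xi}(n)<h_\varepsilon(n)$ for all large $n$, we get $h^{S_\xi}_{\delta_\xi}(n)\leq h_\varepsilon(n)$ for all large $n$. This contradicts the choice of $\delta_\xi$ and completes the proof of Proposition \ref{nogo}.
\end{proof}

We can now draw the conclusion. Let $\Gamma$ be the class of posets which are $\sigma$-closed, add no new $\omega_1$-sequences of ordinals, and are $\alpha$-proper for every $\alpha<\omega_2$.

\begin{teo}\label{sharp}
There is an iteration $(\PP_n,\dot\QQ_n:n<\omega)$, with each $\dot\QQ_n$ forced to be in $\Gamma$, such that no poset containing all the $\PP_n$ as complete suborders preserves both $\omega_1$ and $\omega_2$. Moreover, $\FA_{\omega_2}(\Gamma)$ is false.
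\end{teo}

\begin{proof}
Let $\CC^0$ be the trivial system. Let $\dot\QQ_n$ name $\QQ(\CC^n,F_n)$, and let $\CC^{n+1}$ and $\prec_n$ be given by its generic filter. By Proposition \ref{proper} and the remarks following it, the iterands are in $\Gamma$. A generic extension by a poset containing all the $\PP_n$ as complete suborders contains the sequence $(\CC^n,\prec_n:n<\omega)$. If $\omega_1$ and $\omega_2$ are preserved there, the cofinalities of ordinals below $\omega_2$ are unchanged, and this sequence contradicts Proposition \ref{nogo}.

If $\FA_{\omega_2}(\Gamma)$ held, every pair $(\CC,F)$ would have a solution, since only $\aleph_2$ dense sets need to be met. We could then build the forbidden sequence in $V$.
\end{proof}

\begin{remark}
The forcing axiom for $\aleph_2$ dense sets is thus consistent, relative to a supercompact cardinal, for ${<}\omega_2$-semiproper posets. It is false for posets which are $\alpha$-proper for each $\alpha<\omega_2$ separately. The difference is that in Definition \ref{semiproper-def}(1) a single structure has to serve towers of all lengths. Our construction depends on Lemma \ref{index}, which fails for $\alpha\geq\omega_2$. We leave open whether, for $\lambda>\omega_2$, towers of some fixed length $\alpha$ with $\omega_2\leq\alpha<\lambda$ suffice for an iteration theorem preserving all cardinals up to $\lambda$.
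\end{remark}

\begin{thebibliography}{99}

\bibitem{AM} U.~Abraham and M.~Magidor, Cardinal arithmetic, in \emph{Handbook of Set Theory}, Springer, 2010.

\bibitem{AS} U.~Abraham and S.~Shelah, Martin's axiom and $\Delta^2_1$ well-ordering of the reals, \emph{Arch. Math. Logic} 35 (1996).

\bibitem{ACKW} D.~Asper\'o, S.~Cox, A.~Karagila and C.~Weiss, The $\kappa$-strongly proper forcing axiom, arXiv:1912.02130.

\bibitem{Dz} M.~D\v{z}amonja, Property B: a Baumgartner-style property that applies to preservation of $\aleph_1$ and $\aleph_2$ under iterations with supports of size $\aleph_1$, arXiv:2509.19519.

\bibitem{FMS} M.~Foreman, M.~Magidor and S.~Shelah, Martin's maximum, saturated ideals, and nonregular ultrafilters.~I, \emph{Ann. of Math.} 127 (1988).

\bibitem{Gitik} M.~Gitik, Prikry-type forcings, in \emph{Handbook of Set Theory}, Springer, 2010.

\bibitem{Ishiu} T.~Ishiu, $\alpha$-properness and Axiom A, \emph{Fund. Math.} 186 (2005).

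\bibitem{JZ} H.~Jakob and J.~Zhang, A topological rainbow Ramsey theorem, arXiv:2605.03828.

\bibitem{Jech} T.~Jech, \emph{Set Theory}, third edition, Springer, 2003.

\bibitem{KV} O.~Kasum and B.~Veli\v{c}kovi\'c, Iterating semi-proper forcing using virtual models, arXiv:2303.12565.

\bibitem{Magidor} M.~Magidor, How large is the first strongly compact cardinal? or A study on identity crises, \emph{Ann. Math. Logic} 10 (1976).

\bibitem{Miyamoto} T.~Miyamoto, On iterating semiproper preorders, \emph{J. Symbolic Logic} 67 (2002).

\bibitem{Neeman} I.~Neeman, Forcing with sequences of models of two types, \emph{Notre Dame J. Form. Log.} 55 (2014).

\bibitem{RS} A.~Ros{\l}anowski and S.~Shelah, Iteration of $\lambda$-complete forcing notions not collapsing $\lambda^+$, \emph{Int. J. Math. Math. Sci.} 28 (2001).

\bibitem{Sh_C} S.~Shelah, \emph{Cardinal Arithmetic}, Oxford University Press, 1994.

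\bibitem{Sh_P} S.~Shelah, \emph{Proper and Improper Forcing}, second edition, Springer, 1998.

\bibitem{Sh784} S.~Shelah, Forcing axiom failure for any $\lambda>\aleph_1$, \emph{Arch. Math. Logic} 43 (2004).

\bibitem{V} B.~Veli\v{c}kovi\'c, Iteration of semiproper forcing revisited, arXiv:1410.5095.

\end{thebibliography}

\end{document}
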